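# A short game proof of the Cheong–Goaoc–Nicaud trace bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong, Goaoc and Nicaud proved that a family of subsets of $[n]$ with fewer than $2^i(b-i+1)$ traces on every $b$ points has fewer than $\sum_{j\le i}(b-j+1)\binom nj$ members. We give a short, self-contained proof that counts the winning assignments in a two-player game. It yields the stronger bound $\sum_{j<i}\binom nj+\frac b{i+1}\binom ni$, whose two extreme cases are exactly Bondy's theorem and Sauer's lemma.

## 1. Background and result

Let $R$ be a family of subsets of $[n]=\{1,\dots,n\}$. Its *trace* on $X\subseteq[n]$ and its *shatter function* are
$$R_{|X}=\{A\cap X: A\in R\},\qquad f_R(b)=\max_{|X|\le b}|R_{|X}|.$$
For $b\le n$ this equals the usual maximum over $|X|=b$, since enlarging $X$ cannot decrease the number of traces.

Two classical results bound $|R|$ from a single value of $f_R$.

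- **Bondy's theorem** [3]: if $f_R(b)\le b$, then $|R|\le b$.
- **Sauer's lemma** [11, 12, 13]: if $f_R(b)<2^b$, then $|R|\le\sum_{j<b}\binom nj$.

Cheong, Goaoc and Nicaud interpolated between these two hypotheses.

**Theorem A** ([5], Theorem 2 of the arXiv version). *Let $b>i\ge0$ be integers. If $f_R(b)<2^i(b-i+1)$, then*
$$|R|<\sum_{j=0}^{i}(b-j+1)\binom nj .$$

Their proof adapts the inductive proof of Sauer's lemma and quotes Bondy's theorem as one of its base cases. I know of no other published proof of Theorem A.

Bukh and Goaoc [4] later showed that, for $i\ge1$, the condition $f_R(b)\le(2^{i+1}-i-1)b-2^{4i}$ forces $|R|=O(n^i)$, and that this coefficient of $b$ is optimal. Their proof is considerably longer, using compression and balanced rooted simplicial trees. Their threshold is better when $i\ge2$ and $b$ is large, but their result does not contain Theorem A. For example, it is vacuous when $b=i+1$.

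We prove the following.

**Theorem B.** *Let $b>i\ge0$ be integers. If $f_R(b)<2^i(b-i+1)$, then*
$$|R|\le\sum_{j=0}^{i-1}\binom nj+\frac{b}{i+1}\binom ni .$$

Since $b/(i+1)\le b-i$, every coefficient here is strictly smaller than the corresponding coefficient in Theorem A. So Theorem B implies Theorem A, with its strict inequality, for all $n$, $b$ and $i$.

**What is new and what is borrowed.** The contribution is the short derivation of Theorem A from the Claim in Section 2, together with the improved bound.

The tool is known. The "safe" sets defined below are the order-shattered sets of Anstee, Rónyai and Sali [2], and Lemma 1 is their Theorem 1.4. Its proof is the union–intersection count familiar from Pajor's lemma [9]. The game is the binary case of the lex game of Felszeghy, Ráth and Rónyai [6]. Sali and Yan [10] showed that order shattering produces the same family as the down-compression of Alon [1] and Frankl [7], so Lemmas 1 and 2 are a game form of that reduction. The idea of taking a union of faces through a common face also appears in [4, Lemma 7 of the arXiv version].

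None of these results is assumed below.

## 2. The proof

Given $R$ and a set $S\subseteq[n]$, we play the following game against an opponent. A set $A$ is built by declaring each of the elements $n,n-1,\dots,1$, in this order, to be *in* or *out*. The opponent decides the elements of $S$, and we decide all the others. Both players see all earlier decisions. Call $S$ **safe for $R$** if we have a strategy that guarantees $A\in R$.

**Lemma 1.** *Exactly $|R|$ sets are safe for $R$.*

*Proof.* We use induction on $n$. For $n=0$, the empty set is safe if and only if $R=\{\emptyset\}$.

For $n\ge1$, the first move leaves a game on $[n-1]$ whose target is either
$$R_0=\{A\in R:n\notin A\}\quad\text{or}\quad R_1=\{A\setminus\{n\}:n\in A\in R\}.$$
Let $K_0$ and $K_1$ be their families of safe sets, and let $S\subseteq[n-1]$. Then $S$ is safe for $R$ if and only if $S\in K_0\cup K_1$, because we move first. Likewise $S\cup\{n\}$ is safe for $R$ if and only if $S\in K_0\cap K_1$, because the opponent moves first. So the number of safe sets is
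$$|K_0\cup K_1|+|K_0\cap K_1|=|K_0|+|K_1|=|R_0|+|R_1|=|R|.\qquad\square$$

**Lemma 2.** *If $S$ is safe for $R$, then every $T\subseteq S\cap X$ is safe for $R_{|X}$. In particular, taking $X=[n]$, subsets of safe sets are safe.*

*Proof.* Privately run the winning strategy for $S$, using the opponent's actual moves on $T$ and inventing moves for the opponent on $S\setminus T$. This produces some $A\in R$. In the actual game, copy these decisions on $X\setminus T$, and say "out" outside $X$. The outcome is $A\cap X\in R_{|X}$. $\square$

**Proof of Theorem B.** Put $t=b-i\ge1$. Here "safe" means safe for $R$ unless stated otherwise.

> **Claim.** Every $i$-element set $I$ is contained in at most $t$ safe sets.

Suppose not. List the safe sets containing $I$ in order of nondecreasing size. Let $S_0=I,S_1,\dots,S_t$ be the first $t+1$ of them, and let $X$ be their union.

If $x\in S_k\setminus I$, then $I\cup\{x\}$ is a safe subset of $S_k$, so it is one of $S_1,\dots,S_k$. Hence $|X|\le i+t=b$.

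The sets
$$S_k\setminus J\qquad(0\le k\le t,\ \ J\subseteq I)$$
are distinct, since every $S_k$ contains $I$. By Lemma 2 they are all safe for $R_{|X}$. Lemma 1, applied to $R_{|X}$, now gives $|R_{|X}|\ge2^i(t+1)$. This contradicts the hypothesis and proves the Claim.

An $i$-set that lies in a safe set is itself safe, so each $i$-set has at most $t-1$ safe proper supersets. Each safe set of size greater than $i$ contains at least $i+1$ sets of size $i$. So there are at most $\frac{t-1}{i+1}\binom ni$ safe sets of size greater than $i$. Lemma 1, applied to $R$, gives
$$|R|\le\sum_{j=0}^{i}\binom nj+\frac{t-1}{i+1}\binom ni=\sum_{j=0}^{i-1}\binom nj+\frac b{i+1}\binom ni.\qquad\square$$

## 3. Remarks

**Comparison with the original proof.** The proof in [5] needs the final formula in advance and verifies it by an induction in which $n$, $b$ and $i$ all vary. Its ingredients are:

1. Bondy's theorem, quoted for the base case $i=0$;
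2. a binomial estimate for the base case $n=b$;
3. the transfer of the trace hypothesis to two auxiliary families;
4. the recombination of two weighted sums by Pascal's rule.

The proof above quotes no theorem, uses no binomial identity, and treats all $b$ and $i$ alike. Its only induction, in Lemma 1, involves neither $b$, nor $i$, nor traces. For Theorem A alone, even the final double count can be dropped. Every set of size at least $i$ contains an $i$-set, so the Claim and Lemma 1 give at once
$$|R|\le\sum_{j<i}\binom nj+(b-i)\binom ni.$$

The proof also explains the threshold. The number $2^i(b-i+1)$ counts the sets $S_k\setminus J$, with $b-i+1$ choices for $k$ and $2^i$ choices for $J$.

**Sharpness.** For $n\ge b$, Theorem B is exact in the following cases.

- For $i=0$ it reads $|R|\le b$. This is Bondy's theorem, and any family of $b$ sets attains it.
- For $i=b-1$ it reads $|R|\le\sum_{j<b}\binom nj$. This is Sauer's lemma, attained by the sets of size less than $b$. Here Theorem A loses an asymptotic factor of $2$.
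- For $(b,i)=(3,1)$ it gives the known value $\lfloor3n/2\rfloor+1$. This is attained by the empty set, all singletons and a maximum matching.

It is not exact in general. For $(b,i)=(4,1)$ it gives $2n+1$, whereas the true maximum is $\lfloor5n/3\rfloor+1$; see the table in [8, Section 3].
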